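\documentclass[a4paper,twocolumn,amsmath,amssymb,pra]{revtex4-1}
\usepackage{bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eref}[1]{Eq.~(\ref{#1})}
\newcommand{\sref}[1]{Sec.~\ref{#1}}

\begin{document}
\title{Quantum limit of gradiometry with driven pseudo-spins in a single atomic cloud}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how precisely a frequency gradient $\beta$ can be measured in a time $T$ with a single Gaussian cloud of $N$ two-level atoms and rms size $\sigma$, when the atomic positions are neither resolved nor addressed. For freely evolving spins the error is known to be at least $1/(\sigma T\sqrt N)$, however strongly the atoms are entangled. We show that a Rabi drive lifts this restriction. The smallest mean-square error of a single run, over all entangled and adaptive protocols, is asymptotically $\beta^2/2N+\pi^4/(N^2\beta^2\sigma^4T^4)$. It is reached with global pulses in an unknown uniform field, and at the best operating point it corresponds to an error of $2^{1/4}\pi N^{-3/4}/(\sigma T)$. For repeated runs we derive a bound valid at every $N$. One slow $\pi$ pulse applied to a GHZ state comes within $8\%$ of its asymptotic minimum, and the same pulse applied to a state with 20~dB of spin squeezing already surpasses the shot-noise bound.
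\end{abstract}
\maketitle

\section{Introduction}
Ensembles of two-level atoms make excellent field sensors. Entangling $N$ atoms can improve the error in a uniform field from the shot-noise scaling $N^{-1/2}$ to the Heisenberg scaling $N^{-1}$ \cite{Bollinger}. A field gradient is a more awkward target. It shifts the resonances on the two sides of a sample in opposite directions, so a state that treats all atoms alike collects no net phase. Most atomic gradiometers therefore split the sample or image it.

A resonant drive offers another route. An atom detuned by $\Delta$ from a field of Rabi frequency $\chi$ precesses at the rate
\begin{equation}\label{rabi}
\Omega=\sqrt{\chi^2+\Delta^2},
\end{equation}
which is even in $\Delta$. Deb, Sawyer and Kj{\ae}rgaard \cite{Deb} recorded the sample-integrated Rabi oscillations of an elongated $^{87}$Rb cloud and, from about 1~ms of their decay, obtained a gradient of about 500~nT/mm to within 25~nT/mm. The quantum theory of single-cloud gradiometry was later developed by Apellaniz \textit{et al.} \cite{Apellaniz}. For spin-$1/2$ atoms with uncorrelated positions of rms spread $\sigma$, evolving freely for a time $T$ in a frequency gradient $\beta$, they derived the Cram\'er-Rao bound
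\begin{equation}\label{sql}
\Var\,\hat\beta\ge\frac{1}{N\sigma^2T^2}
\end{equation}
per run. It holds for entangled spin states as well as for product states. To our knowledge, no better precision has been established for a single unresolved cloud.

In this paper we show that the combination of a drive and entanglement surpasses \eref{sql} by a factor that grows without bound with $N$, and we find the limit that replaces it. For a single run that limit is
\begin{equation}\label{main}
\E(\hat\beta-\beta)^2\simeq\frac{\beta^2}{2N}+\frac{\pi^4}{N^2\beta^2\sigma^4T^4}.
\end{equation}
Section~\ref{s:back} reviews earlier gradiometry schemes and the methods on which we build. Section~\ref{s:model} defines the model and states the results precisely. In \sref{s:main} we analyze a simple scheme based on one $\pi$ pulse, bound the response of arbitrary protocols, and construct a protocol that attains \eref{main}. Section~\ref{s:concl} gives a summary and the limitations of the treatment.

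\section{Background}\label{s:back}
\subsection{Gradiometry with atomic ensembles}
Gradients have been measured by differential Ramsey interferometry on separated condensates \cite{Wood}, by imaging the spin pattern of an expanding cloud \cite{Gosar}, and below the shot-noise level with an array of squeezed condensates \cite{Muessel}. Heisenberg scaling is possible when the atoms occupy known sites, or two wells, that can be prepared differently \cite{Altenburg,Apellaniz,Flipped}. All of these schemes have access to position. Without it, singlet states sense a gradient and reject a uniform field \cite{Urizar}, but they remain subject to \eref{sql}.

In an unresolved cloud the gradient appears as the width of a distribution of independent detunings, so the task is also one of noise estimation. For Markovian noise, and for colored noise probed with sequences of instantaneous $\pi$ pulses, Wang \textit{et al.} \cite{Wang} find a scalable advantage from entanglement only when the noise has long-range spatial correlations. The advantage found here needs no such correlations. It relies on each detuning being static, so that the drive can act on it coherently.

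\subsection{Second-order phases and precision bounds}
The second-order response of a driven spin to a static detuning is proportional to the area enclosed by a planar curve, a fact used to design error-cancelling pulses \cite{Zeng}. We maximize this area instead. Related quadratic phases occur in continuous-variable metrology \cite{Zhao}. The accompanying first-order noise is transverse to the signal, a situation known to permit scaling beyond shot noise \cite{Chaves}.

Our lower bounds adapt several established tools: the factorization of lossless polynomial vectors familiar from filter theory and quantum signal processing \cite{Vaidyanathan,Haah}, the addition of classical and quantum variances found for phase diffusion \cite{Escher}, the van Trees method \cite{Gill}, and the Fourier argument behind the $\pi$-corrected Heisenberg limit \cite{Gorecki}. Applied directly, the last of these would only give an error of order $1/(N\sigma T)$. The new ingredient is \eref{growth} below, which shows that the effective bandwidth in $\beta$ is much smaller than $N\sigma T$ and fixes its constant.

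\section{Model}\label{s:model}
\subsection{Setup}
Atom $i$ carries a pseudo-spin $\mathbf s^{(i)}$ of length $1/2$, and $\mathbf J=\sum_i\mathbf s^{(i)}$. With $\hbar=1$ the Hamiltonian is
\begin{equation}
H=\sum_{i=1}^N(\gamma+\beta z_i)\,s_3^{(i)}+H_c(t).
\end{equation}
The positions $z_i$ are independent Gaussian variables with zero mean and known variance $\sigma^2$. They are frozen during a run and drawn afresh for the next one. The offset $\gamma$ includes the uniform field and any displacement of the cloud. The sign of $\beta$ is not observable in this symmetric model, and we take $\beta>0$.

A protocol may use any initial state of the spins and of ancillary systems, any control $H_c$ including instantaneous pulses, intermediate measurements with feedback, and any final measurement. The one restriction is that these operations do not depend on the positions. Dispersive probing that is uniform along the cloud is thus allowed, whereas imaging and switched reference gradients are not.

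We measure time in units of $T$ and write
\begin{equation}
u_i=z_i/\sigma,\quad \eps=\beta\sigma T,\quad \delta_i=\gamma T+\eps u_i .
\end{equation}
In these units \eref{sql} reads $\Var\,\hat\eps\ge1/N$. After purifying and deferring all measurements, a protocol with controls at the times $j/n$ produces the state
\begin{equation}\label{circuit}
\psi(\bm\delta)=V_nU\,V_{n-1}U\cdots V_1U\,\psi_0,
\end{equation}
where $U=\exp(-i\sum_i\delta_is_3^{(i)}/n)$ and the unitaries $V_j$ do not depend on $\bm\delta$. Continuous controls are limits $n\to\infty$ of this form. The symbol $\E$ denotes an average over all random variables present.

\subsection{Figures of merit and precision limits}\label{s:results}
\textit{Single run.} Define
\begin{equation}
\mu^2=\frac1{2N}+\frac{\pi^4}{N^2\eps_0^4},
\end{equation}
and suppose $\eps$ is known to lie in the window $|\eps-\eps_0|\le\kappa\eps_0$. Let $N\to\infty$, with $\eps_0$ and $\kappa$ depending on $N$ in any way such that
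\begin{equation}\label{window}
\kappa\to0,\qquad \kappa/\mu\to\infty .
\end{equation}
The window is then narrow compared with $\eps_0$ but wide compared with the final error. Such windows exist exactly when $N\eps_0^2\to\infty$. We prove that
\begin{equation}\label{minimax}
\inf_{\rm protocols}\ \sup_{\eps,\gamma}\ \E(\hat\eps-\eps)^2=[1+o(1)]\,\mu^2\eps_0^2,
\end{equation}
where $\eps$ ranges over the window and $\gamma$ over all real values. Estimators need not be unbiased. This is the precise form of \eref{main}. The right-hand side is smallest at $\eps_0=\eps_*$, where
\begin{equation}\label{opt}
\eps_*=2^{1/4}\pi N^{-1/4},\qquad \mu\eps_*=2^{1/4}\pi N^{-3/4}.
\end{equation}

\textit{Repeated runs.} When a protocol is repeated many times, the relevant quantity is the variance per run of a locally unbiased estimator, whose minimum is the inverse Fisher information. We prove that for every $N$, every $\eps>0$ and every protocol,
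\begin{equation}\label{fisher}
\Var\,\hat\eps\ge\frac{\eps^2}{2N}+\frac{1}{(N\eps/\pi+5\sqrt N)^2}.
\end{equation}
This bound is asymptotically attained both for $N^{-1/2}\ll\eps\ll N^{-1/4}$ and for $N^{-1/4}\ll\eps\ll1$. It also shows that shot-noise scaling persists for $\eps=O(N^{-1/2})$. For $N\eps^2\gg1$ the second terms of Eqs.~(\ref{minimax}) and (\ref{fisher}) differ by a factor $\pi^2$, as they do in ordinary phase estimation \cite{Gorecki}.

\section{Gradient sensing with a driven, entangled cloud}\label{s:main}
\subsection{Response to a single $\pi$ pulse}\label{s:pi}
Set $\gamma=0$ and apply $H_c=\pi J_1$ throughout the run, which is half a Rabi cycle. Then measure the spins along $\mathbf e_2$, for instance by a short $\pi/2$ pulse and a sample-integrated population measurement. An atom of detuning $\delta$ is rotated through $\Omega=(\pi^2+\delta^2)^{1/2}$ about the axis $(\pi,0,\delta)/\Omega$. In the Heisenberg picture,
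\begin{equation}
s_2\to s_2\cos\Omega+(\delta s_1-\pi s_3)\frac{\sin\Omega}{\Omega}.
\end{equation}
The $s_1$ term is odd in $\delta$, so the average over position is $\mathbf b\cdot\mathbf s$, with $\mathbf b=-P\mathbf e_2+Q\mathbf e_3$ and
\begin{equation}
P=-\E\cos\Omega,\qquad Q=-\pi\,\E\frac{\sin\Omega}{\Omega}.
\end{equation}
Let $\alpha=\arg(P+iQ)$. Since $\Omega=\pi+\delta^2/2\pi+O(\delta^4)$ and $\E\delta^4=3\eps^4$, we have $P=1-3\eps^4/8\pi^2+O(\eps^6)$ and $Q=\eps^2/2\pi+O(\eps^4)$. Hence
\begin{equation}\label{expand}
\alpha'\equiv\frac{d\alpha}{d\eps}=\frac\eps\pi+O(\eps^3),\quad
1-|\mathbf b|^2=\frac{\eps^4}{2\pi^2}+O(\eps^6).
\end{equation}
The gradient thus produces a common rotation of order $\eps^2$, while the loss of contrast is only of order $\eps^4$. Entangled states can read such a rotation below shot noise. Because the positions are independent, products of operators on different atoms can be averaged atom by atom.

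\subsubsection{Spin-squeezed states}
For any initial state, the final $J_2$ has mean $\mathbf b\cdot\langle\mathbf J\rangle$ and variance $N(1-|\mathbf b|^2)/4+\Var(\mathbf b\cdot\mathbf J)$. Choose a mean spin of length $CN/2$, lying in the $\mathbf e_2\mathbf e_3$ plane and perpendicular to $\mathbf b$ at the operating point. Let the variance along $\mathbf b$ be $\xi^2C^2N/4$, so that $\xi$ is the Wineland squeezing parameter \cite{Wineland}. The slope of the signal has magnitude $CN|\mathbf b|\alpha'/2$, and error propagation gives exactly
\begin{equation}\label{sq}
\Var\,\hat\eps=\frac{1}{N\alpha'^2}\left[\xi^2+\frac{1-|\mathbf b|^2}{C^2|\mathbf b|^2}\right].
\end{equation}
By \eref{expand} this equals
\begin{equation}
\left[\frac{\eps^2}{2NC^2}+\frac{\pi^2\xi^2}{N\eps^2}\right][1+O(\eps^2)].
\end{equation}
States with $C\to1$ exist for any $\xi^2\gg1/N$ \cite{Sorensen}. For $N^{-1/4}\ll\eps\ll1$ we can therefore take $\xi^2\ll\eps^4$, which attains \eref{fisher}.

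A finite amount of squeezing suffices to pass \eref{sql}. Put $v=\eps^2$ and write $-\pi\sin\Omega/\Omega=h(\delta^2)$. Then $h(0)=0$, $h'(0)=1/2\pi$, and
\begin{equation}
h''=-\frac{\pi j_2(\Omega)}{4\Omega^2}\ge-\frac{3}{4\pi^3},
\end{equation}
where $j_2$ is the spherical Bessel function. The inequality holds because $j_2/\Omega^2$ decreases from $3/\pi^4$ on $[\pi,2\pi]$ and is below $1/4\pi^2$ thereafter. Together with $0\le\Omega-\pi\le\delta^2/2\pi$, it gives
\begin{gather}
P\ge1-\frac{3v^2}{8\pi^2},\qquad Q\ge\frac v{2\pi}-\frac{9v^2}{8\pi^3},\nonumber\\
\partial_vQ\ge\frac1{2\pi}-\frac{9v}{4\pi^3},
\end{gather}
and $\partial_vP=-\E[u^2h(vu^2)]/2\pi\le0$ for $v\le1$. Since $|\mathbf b|^2\partial_v\alpha=P\partial_vQ-Q\partial_vP$ and $|\mathbf b|\le1$, we obtain for $v\le1$
\begin{equation}
N\,\Var\,\hat\eps\le\frac{\xi^2+(1-P^2-Q^2)/C^2}{4v(P\,\partial_vQ)^2}.
\end{equation}
At $v=1/4$ we have $P\ge0.9976$, $Q\ge0.0375$ and $\partial_vQ\ge0.141$. With $\xi^2=0.01$ and $C=0.95$ this yields $\Var\,\hat\eps<0.70/N$. Squeezing close to this level has been produced in rubidium ensembles \cite{Hosten}.

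\subsubsection{GHZ states}
Let $\ket\pm$ be the eigenstates of $s_1$. Prepare $(\ket+^{\otimes N}+e^{i\vartheta}\ket-^{\otimes N})/\sqrt2$ and measure the parity $\prod_i2s_2^{(i)}$, as in \cite{Bollinger}. The operator $2\mathbf b\cdot\mathbf s$ exchanges $\ket+$ and $\ket-$, so the mean parity is $|\mathbf b|^N\cos(N\alpha+\vartheta')$, with $\vartheta'$ set by $\vartheta$. At a zero of this fringe,
\begin{equation}\label{ghz}
\Var\,\hat\eps=\frac{|\mathbf b|^{-2N}}{N^2\alpha'^2}
=\frac{\pi^2}{N^2\eps^2}\,e^{N\eps^4/2\pi^2+O(\eps^2+N\eps^6)}.
\end{equation}
This attains \eref{fisher} for $N^{-1/2}\ll\eps\ll N^{-1/4}$. The asymptotic minimum of \eref{ghz} is $\pi\sqrt e\,N^{-3/2}$, at $N\eps^4=\pi^2$, while that of \eref{fisher} is $\pi\sqrt2\,N^{-3/2}$. The corresponding errors differ by a factor $(e/2)^{1/4}<1.08$.

Both the squeezed-state signal and the parity are even functions of $\gamma$, so a small uniform field does not affect them to first order.

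\subsection{Response to an arbitrary protocol}\label{s:growth}
For the lower bounds we may set $\gamma=0$ and regard it as known. We continue $\eps$ to complex values $\zeta=x+iy$. Let $\Psi(\zeta)$ be the function $\mathbf u\mapsto\psi(\zeta\mathbf u)$, viewed as a vector with squared norm $\E\|\psi(\zeta\mathbf u)\|^2$. For real $\zeta$ it is the joint state of the spins, the ancillas and a record of the positions. We show that every protocol satisfies
\begin{equation}\label{growth}
\|\Psi(x+iy)\|^2\le\exp\!\left(N|xy|/\pi+Ny^2\right).
\end{equation}

\subsubsection{One atom}
Consider a function
\begin{equation}\label{class}
f(\delta)=\sum_{m=-n/2}^{n/2}f_m\,e^{-im\delta/n},
\end{equation}
where $m$ increases in unit steps and the coefficients lie in any Hilbert space. Suppose that $\|f(\delta)\|\le1$ for real $\delta$. We claim that, for a standard Gaussian variable $u$,
\begin{equation}\label{one}
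\E\|f(\zeta u)\|^2\le\exp\!\left(|xy|/\pi+y^2\right).
\end{equation}

By the Fej\'er-Riesz theorem, the nonnegative trigonometric polynomial $1-\|f\|^2$ is the squared modulus of a scalar function of the form (\ref{class}). Appending this function to $f$ as an extra component can only increase the left-hand side of \eref{one}. We may therefore assume $\|f\|=1$ on the real axis.

The highest Fourier coefficient of $\|f\|^2$ then vanishes, which means that $f_{n/2}\perp f_{-n/2}$. Let $\Pi$ project on $f_{n/2}$ (with $\Pi=0$ if that vector is zero), and put $S=\Pi-1/2$. The function $e^{i\delta S/n}f(\delta)$ has unit norm and contains only $|m|\le(n-1)/2$. Repeating this step $n$ times gives $f(\delta)=V_\delta(1)f(0)$, where
\begin{equation}
i\partial_tV_\delta(t)=\delta S(t)V_\delta(t),\qquad V_\delta(0)=1,
\end{equation}
and $S(t)$ is Hermitian and piecewise constant with $\|S(t)\|\le1/2$.

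For real $p$, define $S_p(t)=V_p(t)^\dagger S(t)V_p(t)$, $\varphi(t)=S_p(t)f(0)$ and $G(p)=\int_0^1\langle f(0)|\varphi(t)\rangle dt$. From $\partial_pS_p(t)=i\int_0^t[S_p(t'),S_p(t)]\,dt'$ we obtain
\begin{equation}
G'(p)=\int_0^1\!\!\int_0^1 i\,\mathrm{sgn}(t-t')\langle\varphi(t')|\varphi(t)\rangle\,dt\,dt'.
\end{equation}
The kernel $i\,\mathrm{sgn}(t-t')$ has the complete set of eigenfunctions $e^{i(2k+1)\pi t}$, with eigenvalues $2/[(2k+1)\pi]$. Its norm is $2/\pi$, and $\|\varphi(t)\|\le1/2$, so
\begin{equation}\label{dido}
|G'(p)|\le1/2\pi .
\end{equation}
The extremal eigenfunction turns through half a circle during the run. This is the $\pi$ pulse of \sref{s:pi}.

For real $q$, the interaction picture gives
\begin{equation}
f(p+iq)=V_p(1)\,\mathcal T e^{\,q\int_0^1S_p(t)dt}f(0),
\end{equation}
with $\mathcal T$ the time ordering. In the Dyson series for $\|f(p+iq)\|^2$, the first-order term is $2qG(p)$ and the term of order $k$ is at most $|q|^k/k!$. Hence
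\begin{equation}
\|f(p+iq)\|^2\le e^{|q|}-|q|+2qG(p).
\end{equation}
Averaging this with the same inequality at $-p-iq$, and using \eref{dido} and $e^{|q|}-|q|\le2\cosh q-1$, we find
\begin{equation}
\frac12\sum_\pm\|f(\pm(p+iq))\|^2\le2\cosh q-1+\frac{|pq|}{\pi}.
\end{equation}
Now put $p=xu$ and $q=yu$. The Gaussian average is at most $2e^{y^2/2}-1+|xy|/\pi\le e^{y^2}+|xy|/\pi$, which implies \eref{one}.

\subsubsection{Many atoms}
Denote the right-hand side of \eref{one} by $M$. We show by induction on $j$ that
\begin{equation}
\E\|\psi(\zeta u_1,\dots,\zeta u_j,\delta_{j+1},\dots,\delta_N)\|^2\le M^j
\end{equation}
for all real $\delta_{j+1},\dots,\delta_N$. For $j=0$ this is unitarity. Suppose it holds for $j$, and fix $\delta_{j+2},\dots,\delta_N$. Regard $M^{-j/2}\psi$ as a function of $\delta_{j+1}$ with values in the Hilbert space of square-integrable vector functions of $u_1,\dots,u_j$. By \eref{circuit} it has the form (\ref{class}), and by hypothesis its norm is at most one on the real axis. Equation~(\ref{one}) then gives the statement for $j+1$.

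The case $j=N$ is \eref{growth}. Nothing has been assumed about how the controls couple the atoms. The bound does not involve $n$, so by Fatou's lemma it also holds for continuous controls. Since $\psi$ is entire and the bound is locally uniform, $\Psi$ is entire too.

\subsection{Precision limit for repeated runs}
Put $\Phi(\zeta)=\Psi(\eps+\zeta)e^{-N\zeta^2/4\pi}$, so that $\Phi'(0)=\Psi'(\eps)$. Equation~(\ref{growth}) and $2|xy|\le x^2+y^2$ give
\begin{equation}
\|\Phi(x+iy)\|\le e^{a|y|+by^2},
\end{equation}
with $a=N\eps/2\pi$ and $b=N(1+1/\pi)/2$. We use the contour argument behind Bernstein's inequality \cite{Boas}. Integrate $\Phi(\zeta)/(\zeta^2\cos L\zeta)$ around the strip $|y|\le b^{-1/2}$, with $L=a+2\sqrt b$. The residue at zero is $\Phi'(0)$. The poles at $\zeta=(k+1/2)\pi/L$ contribute at most $(L/\pi^2)\sum_k(k+1/2)^{-2}=L$. On the boundary $|\cos L\zeta|\ge\sinh(L/\sqrt b)$, so the two lines together contribute at most
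\begin{equation}
\sqrt b\,\frac{e^{a/\sqrt b+1}}{\sinh(a/\sqrt b+2)}\le0.75\sqrt b .
\end{equation}
Therefore
\begin{equation}\label{speed}
2\|\Psi'(\eps)\|\le2a+5.5\sqrt b\le N\eps/\pi+5\sqrt N .
\end{equation}

Let $\hat\eps$ be locally unbiased, with error $\varrho=\hat\eps-\eps$. Bounded estimators suffice, since they determine the Fisher information. Define
\begin{equation}
D=\sum_iu_i^2-N,\qquad \E D=0,\qquad \E D^2=2N .
\end{equation}
The outcome depends on $\eps$ only through the Gaussian density of $\bm\delta$, whose logarithmic derivative is $D/\eps$. Local unbiasedness thus means $\E(\varrho D)=\eps$. With $\lambda=\eps/2N$,
\begin{equation}
\E\varrho^2=\E(\varrho-\lambda D)^2+\eps^2/2N .
\end{equation}
The quantity $\hat\eps-\lambda D$ is represented by a self-adjoint operator $A$ on the space containing $\Psi$, and it too is locally unbiased. Hence $1=2\,\mathrm{Re}\langle\Psi'|(A-\eps)\Psi\rangle$. The Cauchy-Schwarz inequality gives $\E(\varrho-\lambda D)^2\ge1/(4\|\Psi'\|^2)$, and \eref{speed} completes the proof of \eref{fisher}.

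\subsection{Precision limit for a single run}
We now prove the lower bound in \eref{minimax}. We may assume that $\hat\eps$ takes values in the window. Draw the true value, now called $x$, from a Gaussian prior $\rho(x)$ with mean $\eps_0$ and standard deviation $W=r\eps_0$, where $r=\sqrt{\kappa\mu}$. By \eref{window}, $\mu\ll r\ll1$. Put $\varrho=\hat\eps-x$ and $\mathcal B=\E\varrho^2$.

Outside the window $|\varrho|\le2|x-\eps_0|$. That region contributes at most $4\mu^2\eps_0^2\,t^2\,\E[u^2;|u|>t]$ to $\mathcal B$, where $u$ is standard Gaussian and $t=\sqrt{\kappa/\mu}\to\infty$. This is $o(\mu^2\eps_0^2)$, so it suffices to show $\mathcal B\ge[1-o(1)]\mu^2\eps_0^2$.

\subsubsection{Noise from the atomic positions}
The substitution $(x,\mathbf u)\to(e^sx,e^{-s}\mathbf u)$ leaves $\bm\delta=x\mathbf u$ unchanged. Making it in the integral for $\E\hat\eps$ and differentiating at $s=0$ gives
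\begin{equation}
\E[\hat\eps(D+D_1)]=0,\qquad D_1=1-\frac{x(x-\eps_0)}{W^2}.
\end{equation}
Gaussian integration yields $\E[x(D+D_1)]=-\eps_0$ and $\E D_1^2=r^{-2}+2$. Thus $\E(\varrho D)=\eps_0-\E(\varrho D_1)$. With $\lambda=\eps_0/2N$ and $\mathcal B_1=\E(\varrho-\lambda D)^2$,
\begin{equation}\label{split}
\mathcal B\ge\mathcal B_1+\frac{\eps_0^2}{2N}-\frac{\eps_0}{N}\sqrt{(r^{-2}+2)\mathcal B}.
\end{equation}
Because $1/N\le2\mu^2$ and $\mu\ll r$, the last term is $o(\mu\eps_0)\sqrt{\mathcal B}$.

\subsubsection{Noise from the finite bandwidth}
Again let $A$ represent $\hat\eps-\lambda D$, and now put $\Phi(x)=\sqrt{\rho(x)}\,\Psi(x)$. Let $\tilde\Phi(k)$ be its Fourier transform and $m(k)=\|\tilde\Phi(k)\|$, so that $\int m^2dk=1$. Since $\langle\tilde\Phi|(A-i\partial_k)\tilde\Phi\rangle$ has imaginary part $-mm'$,
\begin{equation}\label{kinetic}
\mathcal B_1=\int\|(A-i\partial_k)\tilde\Phi\|^2dk\ge\int m'^2dk .
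\end{equation}
Shifting the contour of the Fourier integral and using \eref{growth}, we obtain
\begin{align}
\int m^2e^{-2ky}dk&=\int\|\Phi(x+iy)\|^2dx\nonumber\\
&\le e^{y^2/2W^2+Ny^2}\int\rho(x)\,e^{N|xy|/\pi}dx\nonumber\\
&\le2\,e^{2a|y|+Ky^2},
\end{align}
where $a=N\eps_0/2\pi$ and $K=1/2W^2+N+N^2W^2/2\pi^2$. From $1/(N\eps_0^2)\le\mu/\pi^2$ we have
\begin{equation}
K/a^2=O(\mu^2/r^2+\mu+r^2)\to0 .
\end{equation}
Fix $\eta>0$. Taking $y=\pm\eta a/K$ shows that the weight of $m^2$ on $|k|>(1+\eta)a$ is at most $4e^{-\eta^2a^2/K}$, which tends to zero.

Let $k_0=\pi/[2(1+2\eta)a]$. Define $R(k)=k_0\tan(k_0k)$ for $|k|\le(1+\eta)a$, and continue it by constants outside this interval. Expanding $\int(m'+Rm)^2dk\ge0$ and integrating by parts gives
\begin{equation}
\int m'^2dk\ge\int(R'-R^2)\,m^2dk=k_0^2[1-o(1)].
\end{equation}
Here we used that $R'-R^2$ equals $k_0^2$ inside the interval and is $-k_0^2$ times a constant depending only on $\eta$ outside it. As $\eta$ is arbitrary,
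\begin{equation}
\mathcal B_1\ge[1-o(1)]\frac{\pi^2}{4a^2}=[1-o(1)]\frac{\pi^4}{N^2\eps_0^2}.
\end{equation}
Inserting this in \eref{split} proves the lower bound.

\subsection{Attaining the single-run limit with global pulses}\label{s:attain}
The protocol uses ancillary ``meters'' with a coordinate $\omega\in[-1,1]$ and conjugate observable $X=i\partial_\omega$. A meter controls the timing of pulses that act identically on all atoms. Only the meters are read out.

We may assume that
\begin{equation}\label{short}
N\eps_0^4\le1/\kappa .
\end{equation}
Otherwise we shorten the run until equality holds. The value of $\mu^2$ for the shorter run is $1/2N+\pi^4\kappa/N$, which agrees with the original one up to a factor $1+o(1)$. Equations~(\ref{window}) and (\ref{short}) imply $\kappa\sqrt N\to\infty$ and hence, throughout the window,
\begin{equation}\label{small}
\eps\to0,\quad \sqrt N\eps^4\to0,\quad \kappa\sqrt N\eps^2\to0 .
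\end{equation}

\subsubsection{Removing the uniform field}
Prepare all atoms with $s_3=1/2$, and a first meter in a fixed smooth wave function supported in $[-1,1]$. Let $\tau=N^{-1/4}$, and apply fast $\pi$ pulses at the times $(1+\omega)\tau/2$ and $\tau$. The atoms return to their initial state, and the meter acquires the phase factor $\exp(-i\omega\tau\sum_i\delta_i/2)$. Measuring $X$ returns $\tau\sum_i\delta_i/2+X_0$, where the noise $X_0$ has a fixed distribution with finite moments. We retune the drive by $2X/N\tau$. The detunings become
\begin{equation}
\delta_i=\eps u_i+d,\qquad d=-\frac\eps N\sum_ju_j-\frac{2X_0}{N^{3/4}},
\end{equation}
whatever the value of $\gamma$.

Since $N\eps^2\to\infty$, we have $(\E|d|^p)^{1/p}=o(\eps N^{-1/4})$ for every fixed $p$. Expand $\sum_i\delta_i^k$ in powers of $d$. The linear term contains an odd power sum of the $u_i$, which is of order $\sqrt N$, and the others contain at least $d^2$. Therefore, in root mean square,
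\begin{equation}\label{sums}
\sum_i\delta_i^k=\eps^k\sum_iu_i^k+o(\eps^k\sqrt N),\qquad k=2,4 .
\end{equation}
The time spent changes $\mu$ only by a factor $1+o(1)$, so we take the remaining time as our unit.

\subsubsection{Measuring the gradient}
Rotate all atoms to $\ket+$ and prepare a second meter in the cosine state $c(\omega)=\cos(\pi\omega/2)$, familiar from optimal phase estimation \cite{Buzek}. In the frame of a drive about $\mathbf e_1$ with accumulated area $\theta(t)$, the atomic Hamiltonian is $\delta(s_3\cos\theta+s_2\sin\theta)$. Let $t$ run from $-1/2$ to $1/2$. Switch rapidly between the two opposite $\pi$ rotations $\theta=\pm\pi t$, with duty cycles $(1\pm\omega)/2$, and return $\theta$ to zero at the end. In the limit of fast switching each atom evolves under
\begin{equation}
H_\omega(t)=\delta\,(s_3\cos\pi t+\omega s_2\sin\pi t).
\end{equation}
Our final estimate will be bounded, so at fixed $N$ a finite switching rate reproduces its mean-square error to any desired accuracy.

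The only matrix elements of $H_\omega$ in the basis $\ket\pm$ are $\langle-|H_\omega|+\rangle=\delta(\cos\pi t-i\omega\sin\pi t)/2$ and its conjugate. Using $\int\cos\pi t\,dt=2/\pi$ and $\iint_{t'<t}\sin\pi(t-t')\,dt\,dt'=1/\pi$, we find the final atomic state
\begin{equation}
f_\omega=\Big(1-\frac{\delta^2}{2\pi^2}-\frac{i\omega\delta^2}{4\pi}\Big)\ket+-\frac{i\delta}{\pi}\ket-+O(\delta^3).
\end{equation}
The spin-flip amplitude is independent of $\omega$ at this order, so spin flips do not dephase the meter.

Define $g=\langle f_\omega|i\partial_\omega f_\omega\rangle$ and $\ell=\|(i\partial_\omega-g)f_\omega\|^2$. The function $g$ is real, and it is even in $\delta$ because $f_\omega(-\delta)=2s_1f_\omega(\delta)$. Hence
\begin{equation}\label{gl}
g=\frac{\delta^2}{4\pi}+g_4(\omega)\delta^4+O(\delta^6),\qquad \ell=O(\delta^6),
\end{equation}
with a known bounded function $g_4$. These estimates are uniform in $\omega$. They hold for all real $\delta$, since $\|\partial_\omega f_\omega\|\le|\delta|/2$.

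To cancel the mean quartic term we give the meter a phase $\Theta(\omega)$ with $\Theta'=3N\eps_0^4g_4$, and then we measure $X$. At fixed detunings the state is $c\,e^{i\Theta}\bigotimes_if_\omega(\delta_i)$. The vectors obtained by applying $i\partial_\omega-g$ to one factor are orthogonal to each other and to the product state. Consequently
\begin{equation}\label{exact}
\Big\langle\Big(X-\frac{N\eps^2}{4\pi}\Big)^2\Big\rangle=\int c'^2d\omega+\int c^2\Big[Z^2+\sum_i\ell(\delta_i)\Big]d\omega,
\end{equation}
where $Z=\sum_ig(\delta_i)-\Theta'-N\eps^2/4\pi$. The first integral is $\pi^2/4$. By Eqs.~(\ref{sums}) and (\ref{gl}), in root mean square,
\begin{equation}
Z=\frac{\eps^2D}{4\pi}+o(\sqrt N\eps^2)+O(\sqrt N\eps^4+\kappa N\eps^4+N\eps^6).
\end{equation}
Equation~(\ref{small}) shows that the last three terms are also $o(\sqrt N\eps^2)$, and that $\E\sum_i\ell=O(N\eps^6)=o(N\eps^4)$. Averaging \eref{exact} thus gives
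\begin{equation}
\E\Big(\frac{4\pi X}{N}-\eps^2\Big)^2=\frac{4\pi^4}{N^2}+[1+o(1)]\frac{2\eps^4}{N},
\end{equation}
uniformly in the window and in $\gamma$.

Finally, clip $4\pi X/N$ to the range of $\eps^2$ and let $\hat\eps$ be its square root. Then $|\hat\eps-\eps|\le|4\pi X/N-\eps^2|/[2(1-\kappa)\eps_0]$, so $\E(\hat\eps-\eps)^2\le[1+o(1)]\mu^2\eps_0^2$. This completes the proof of \eref{minimax}.

\subsection{Size of the gain for a rubidium cloud}
We evaluate the asymptotic formulas for the cloud of Ref.~\cite{Deb}, which has $N=3\times10^6$, $\sigma\approx0.55$~mm and a Zeeman coefficient of about 21~Hz/nT. Here $\eps_*\approx0.090$, and the error at this point lies a factor $1/\eps_*\approx11$ below \eref{sql}.

For the gradient used in that work, $\beta\approx2\pi\times10$~kHz/mm, the optimum corresponds to $T\approx2.6~\mu$s. The single-run limit is then about 0.3~nT/mm, compared with about 3~nT/mm from \eref{sql} at the same $T$. Longer runs can improve on this by only $\sqrt2$, because the first term of \eref{main} does not depend on $T$.

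A longer time is best used by compensating the gradient with a static coil, so that the residual gradient satisfies $\eps=\eps_*$. For $T=1$~ms the residual is 1.2~nT/mm and the limit is 0.7~pT/mm, compared with 8~pT/mm from \eref{sql}. These are ideal limits. The 25~nT/mm of Ref.~\cite{Deb} is a measured value that includes technical noise.

\section{Conclusion}\label{s:concl}
We have found the asymptotically exact single-run limit for measuring a gradient with an unresolved Gaussian cloud. A Rabi drive converts detunings of either sign into a common rotation, which entanglement can amplify. The optimal error scales as $N^{-3/4}$, in place of the $N^{-1/2}$ that holds for free evolution. It results from a balance between the quantum uncertainty of that rotation and the run-to-run fluctuation of the cloud's second moment. No control or feedback scheme improves on it.

The treatment assumes frozen atoms, ideal pulses and detection, and no decoherence. The cloud size must be known to the relative precision sought for $\beta$, and the pulse area must be calibrated well, since an error in it mimics the signal. The meter protocol of \sref{s:attain} establishes the limit but would be demanding to build. The squeezed-state scheme of \sref{s:pi} is much closer to existing experiments.

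Two theoretical questions remain. For repeated runs at $\eps\sim N^{-1/4}$ we have fixed the optimal error only to within $8\%$. It would also be useful to extend \eref{minimax} to other density profiles and to atoms that move during the run.

\end{document}
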